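\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ueff}{U_{\rm eff}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title{A short proof of the strong degenerate constraining theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Burgos's theorem on the limit motion under a stiff potential that vanishes on a hypersurface, possibly to infinite order. Conservation of energy and one virial identity close the equation for the tangential velocity, and Gronwall's inequality then gives convergence. The proof uses no weak convergence, subsequences, adapted coordinates or adiabatic invariant. It also bounds the error.
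\end{abstract}

\section{Introduction}

According to the principle of D'Alembert and Lagrange, a free particle confined to a submanifold follows a geodesic of it. In practice the confinement is produced by a steep potential well, and one may ask whether the geodesic is recovered as the well becomes infinitely steep. In general it is not. A particle launched across the well vibrates rapidly, and the vibration exerts a force along the constraint. See \cite{Arnold, Gallavotti} for background.

The mechanism can be seen in the identities
$$\cos\frac t\eps=\frac{d}{dt}\Big(\eps\sin\frac t\eps\Big),\qquad
\cos^2\frac t\eps=\frac12+\frac{d}{dt}\Big(\frac\eps4\sin\frac{2t}\eps\Big).$$
The derivative of a small function is negligible after integration. Thus a rapidly oscillating velocity leaves no trace in the limit, but its square does. Our proof consists of finding two such identities for the normal velocity of the particle.

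Rubin and Ungar \cite{RU} found the additional force in codimension one. Takens \cite{Takens} treated higher codimension under non-resonance conditions. Bornemann and Sch\"utte \cite{BS} and Bornemann \cite{Bornemann} developed an approach by weak convergence, and Drivas and Glukhovskiy \cite{DG} give a recent account of the theory. In these works the Hessian of the potential is non-degenerate in the normal directions. Burgos \cite{Burgos} removed this restriction in codimension one, and his theorem is the one we prove here.

Let $N$ be a smooth manifold of dimension at least two with a $C^2$ Riemannian metric $\rho=\langle\cdot,\cdot\rangle$, and let
\begin{equation}\label{Lagrangian}
L_\eps(q,w)=\tfrac12\Vert w\Vert^2-\eps^{-2}U(q),\qquad (q,w)\in TN,\quad \eps>0.
\end{equation}

\medskip
\noindent\textbf{Hypothesis:} $U=g\circ f$, where
\begin{enumerate}
\item $f\in C^3(N)$ has zero as a regular value;
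\item $g\in C^2(\R)$, $g(0)=0$ and $g(s)>0$ for $s\neq0$. Moreover, on some open interval $I\ni0$, the formulas $e(0)=0$ and $e(s)=g(s)/g'(s)$ for $s\neq 0$ define a $C^1$ function.
\end{enumerate}

We use the following notation throughout.
\begin{itemize}
\item The constraint is the closed $C^3$ hypersurface $M=f^{-1}(0)$. The Levi-Civita connections of $N$ and $M$ are $D$ and $\nabla$ respectively, and $D_t$ is the covariant derivative along a curve in $N$.
\item Where $df\neq0$, put $\omega=\Vert\grad f\Vert$ and $n=\omega^{-1}\grad f$. Both are $C^2$. The curvature vector $\kappa=D_nn$ of the gradient lines is called the \emph{equipotential distortion}.
\item Put $\alpha=e'(0)$ and $\gamma=2/(2\alpha+1)$. To the right of the origin, $g'$ has no zero in $I$ and $g>g(0)$. Hence $e>0$ there, and $\alpha\geq0$. For example, $\alpha=1/(2m)$ for $g(s)=s^{2m}$, and $\alpha=0$ for $g(s)=\exp(-s^{-2m})$.
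\end{itemize}

Fix $p\in M$ and $v\in T_pN$, with components $v_\Vert$ and $v_\perp$ tangent and normal to $M$. Let $x_\eps$ be the maximal solution of the Euler--Lagrange equations of \eqref{Lagrangian} with $x_\eps(0)=p$ and $\dot x_\eps(0)=v$. Its energy $E=\frac12\Vert v\Vert^2$ does not depend on $\eps$.

\begin{teo}[Burgos \cite{Burgos}]\label{Main}
The problem
\begin{equation}\label{limit}
\nabla_{\dot x}\dot x+\frac{\Vert v_\perp\Vert^2}{2\alpha+1}
\left(\frac{\Vert\grad f(x)\Vert}{\Vert\grad f(p)\Vert}\right)^{\frac{2}{2\alpha+1}}\kappa(x)=0,
\qquad x(0)=p,\quad \dot x(0)=v_\Vert,
\end{equation}
has a unique maximal solution $x:J\to M$, and it is $C^2$. On each compact subinterval of $J$, the curve $x_\eps$ is defined for small $\eps$ and converges uniformly to $x$ as $\eps\to0^+$. If $\rho$ is complete, then $x$ and all the $x_\eps$ are defined on $\R$.
\end{teo}

The statement in \cite{Burgos} is the one with $J=\R$. Completeness is tacit there, since closed balls are taken to be compact. Some such assumption is needed for $J=\R$, as one sees by deleting from $N$ a point on the path of $x$.

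Our proof is quantitative. Fix $\delta>0$ with $[-\delta,\delta]\subset I$ and define
$$\mu_\eps=\max\big\{\,|s|+|e'(s)-\alpha|\ :\ |s|\leq\delta,\ g(s)\leq\eps^2E\,\big\}.$$
Then $\mu_\eps\to0$, because $g$ vanishes only at the origin and $e'$ is continuous. Define also the \emph{effective potential}
$$\Ueff(q)=\tfrac12\Vert v_\perp\Vert^2\,\big(\omega(q)/\omega(p)\big)^{\gamma},\qquad q\in M.$$

\begin{cor}\label{Rate}
Uniformly on compact subintervals of $J$, as $\eps\to0^+$,
$$\operatorname{dist}(x_\eps,x)=O(\mu_\eps),\qquad
\tfrac12\langle\dot x_\eps,n\rangle^2+\eps^{-2}U(x_\eps)=\Ueff(x)+O(\mu_\eps).$$
\end{cor}

For instance, $\mu_\eps=O(\eps^{1/m})$ if $g$ is analytic with a zero of order $2m$, and $\mu_\eps=O(|\log\eps|^{-1/(2m)})$ if $g(s)=\exp(-s^{-2m})$. The second estimate of the corollary says that the transverse energy divided by $\omega^\gamma$ is an adiabatic invariant.

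In \cite{Burgos}, as in the non-degenerate theory \cite{Bornemann}, this invariance is the central step. One extracts convergent subsequences in adapted charts and relates the weak limits of the transverse kinetic and potential energies by a virial theorem. One then differentiates the transverse energy, passes to the limit in $W^{1,\infty}$, solves the resulting differential equation and evaluates its constant.

Our observation is that the evolution of the transverse energy never has to be studied. If $u$ is the tangential velocity, the transverse energy is exactly $E-\frac12\Vert u\Vert^2$. With this substitution, the virial identity gives a closed approximate equation for $(x_\eps,u)$. The solution of \eqref{limit} satisfies the same equation exactly, so the two can be compared directly. This shortcut is special to codimension one, since the total energy does not determine how several normal modes share it.

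The other ingredients are known. The virial quantity $b$ of Lemma \ref{normal} is, up to a factor, the auxiliary function of \cite[section 4.2]{Burgos}, which adapts Bornemann's weak virial theorem \cite{Bornemann}. The formula for $\kappa$ in the proof of Lemma \ref{closed} is in \cite[section 4.3]{Burgos}. Lemma \ref{Gronwall} is the classical device of averaging theory; see \cite{SVM}. All three are proved below.

\section{Preliminaries on approximate solutions}

Let $P$ be a smooth manifold, embedded in some $\R^d$ by Whitney's theorem, so that vector fields on $P$ are $\R^d$-valued maps. A $C^1$ map on $P$ is locally Lipschitz for the Euclidean distance, hence Lipschitz on compact sets.

\begin{lema}\label{Gronwall}
Let $F,Y,Z$ be $C^1$ vector fields on $P$, let $Q\subset P$ be compact, and let $0<\tau\leq T$. Suppose that the $C^1$ curves $z,\zeta:[0,\tau)\to Q$ start at the same point and satisfy
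$$\dot z=F(z),\qquad \dot\zeta=F(\zeta)+\dot a\,Y(\zeta)+\dot b\,Z(\zeta)+R,$$
where $a,b$ are $C^1$ functions vanishing at $t=0$. If $|\dot\zeta|\leq A$ and $|a|,|b|,|R|\leq\mu$, then $|\zeta-z|\leq C\mu$, where $C$ depends only on $F,Y,Z,Q,A,T$.
\end{lema}

\begin{proof}
Integration by parts shows that
$$\int_0^t\dot a\,Y(\zeta)\,ds=a(t)\,Y(\zeta(t))-\int_0^t a\ dY(\dot\zeta)\,ds$$
is bounded by a constant times $\mu$. The same holds for $b$ and $Z$. If $\Lambda$ is a Lipschitz constant of $F$ on $Q$, it follows that
$$|\zeta(t)-z(t)|\leq C_0\,\mu+\Lambda\int_0^t|\zeta-z|\,ds.$$
Gronwall's inequality gives the claim with $C=C_0\exp(\Lambda T)$.
\end{proof}

\section{Preliminaries on the limit curve}

\begin{lema}\label{closed}
Problem \eqref{limit} has a unique maximal solution $x$. It is $C^2$ and satisfies $\frac12\Vert\dot x\Vert^2+\Ueff(x)=E$, as well as
\begin{equation}\label{closed_eq}
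D_t\dot x=-\langle\dot x,D_{\dot x}n\rangle\,n-\gamma\big(E-\tfrac12\Vert\dot x\Vert^2\big)\,\kappa.
\end{equation}
\end{lema}

\begin{proof}
Since $n$ has unit length, $\kappa\perp n$. For $w\perp n$, the symmetry of the Hessian of $f$ gives
$$\omega\langle\kappa,w\rangle=\langle D_n(\omega n),w\rangle=\langle D_w(\omega n),n\rangle=d\omega(w).$$
Hence $\kappa=\grad_M\log\omega$ on $M$, and \eqref{limit} reads
$$\nabla_{\dot x}\dot x=-\gamma\,\Ueff(x)\,\kappa=-\grad_M\Ueff(x).$$
This is Newton's equation for a $C^2$ potential and a $C^2$ metric. It has a unique maximal solution, which is $C^2$ and conserves energy. At $t=0$ the energy is $\frac12\Vert v_\Vert\Vert^2+\frac12\Vert v_\perp\Vert^2=E$. Replacing $\Ueff(x)$ by $E-\frac12\Vert\dot x\Vert^2$ gives the tangential part of \eqref{closed_eq}. Differentiating $\langle\dot x,n\rangle=0$ gives the normal part.
\end{proof}

\section{The proof}

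Fix $T>0$ in $J$. Let $W\subset N$ be the open set where $df\neq0$ and $|f|<\delta$, and let $B\subset W$ be a compact neighbourhood of $x([0,T])$. Let $\tau_\eps>0$ be the supremum of the times $t\leq T$ such that $x_\eps$ is defined and stays in $B$ on $[0,t]$. We work on $[0,\tau_\eps)$. The constants in $O(\cdot)$ depend neither on $\eps$ nor on $t$.

\subsection{The tangential velocity}

Evaluate $\omega$, $n$ and $\kappa$ along $x_\eps$ and write, omitting the index $\eps$,
$$r=f(x_\eps),\qquad \nu=\langle\dot x_\eps,n\rangle,\qquad u=\dot x_\eps-\nu n.$$
Then $\dot r=\omega\nu$. The equation of motion and the conservation of energy are
\begin{gather}
D_t\dot x_\eps=-\eps^{-2}g'(r)\,\omega\,n,\label{Newton}\\
\tfrac12\Vert u\Vert^2+\tfrac12\nu^2+\eps^{-2}g(r)=E.\label{energy}
\end{gather}
By \eqref{energy}, the quantities $\Vert\dot x_\eps\Vert$, $\Vert u\Vert$ and $|\nu|$ are at most $\Vert v\Vert$, and $g(r)\leq\eps^2E$. Since $|r|<\delta$ and $e(0)=0$, we get
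\begin{equation}\label{small}
r=O(\mu_\eps),\qquad e(r)=O(\mu_\eps),\qquad e'(r)=\alpha+O(\mu_\eps).
\end{equation}

Differentiate $\nu$, using \eqref{Newton} and $D_{\dot x_\eps}n\perp n$:
\begin{equation}\label{nu}
\dot\nu=-\eps^{-2}g'(r)\,\omega+\langle u,D_{\dot x_\eps}n\rangle.
\end{equation}
The singular terms of \eqref{Newton} and \eqref{nu} cancel in $D_tu=D_t\dot x_\eps-\dot\nu\,n-\nu D_{\dot x_\eps}n$. Since $D_{\dot x_\eps}n=D_un+\nu\kappa$, what remains is
\begin{equation}\label{u}
D_tu=-\langle u,D_un\rangle\,n-\nu\,\big(D_un+\langle u,\kappa\rangle\,n\big)-\nu^2\kappa.
\end{equation}

\subsection{The normal velocity}

The fast motion enters \eqref{u} only through $\nu$ and $\nu^2$. The next lemma gives the two identities announced in the introduction.

\begin{lema}\label{normal}
The functions $a=r/\omega$ and $b=\gamma\,e(r)\,\nu/\omega$ vanish at $t=0$ and are $O(\mu_\eps)$. Moreover,
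$$\nu=\dot a+O(\mu_\eps),\qquad
\nu^2=\gamma\big(E-\tfrac12\Vert u\Vert^2\big)+\dot b+O(\mu_\eps).$$
\end{lema}

\begin{proof}
The curve $x_\eps$ stays in $B$ and has bounded speed. Therefore $\omega^{-1}$, $\frac{d}{dt}\omega^{-1}$ and $\langle u,D_{\dot x_\eps}n\rangle$ are $O(1)$. The first assertion now follows from $r(0)=0$ and \eqref{small}, and
$$\dot a=\nu+r\,\tfrac{d}{dt}\omega^{-1}=\nu+O(\mu_\eps).$$
For $b$ we compute
\begin{align*}
\dot b/\gamma
&=e'(r)\,\nu^2+e(r)\,\dot\nu/\omega+e(r)\,\nu\,\tfrac{d}{dt}\omega^{-1}\\
&=\alpha\,\nu^2-\eps^{-2}g(r)+O(\mu_\eps)
&&\text{by \eqref{small}, \eqref{nu} and $eg'=g$,}\\
&=\big(\alpha+\tfrac12\big)\nu^2-\big(E-\tfrac12\Vert u\Vert^2\big)+O(\mu_\eps)
&&\text{by \eqref{energy}.}
\end{align*}
Multiply by $\gamma=(\alpha+\frac12)^{-1}$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{Main}]
Existence, uniqueness and regularity of $x$ are in Lemma \ref{closed}.

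We denote the velocity of a curve $(q(t),w(t))$ in $TW$ by the pair $[\dot q,D_tw]$. In any chart, the pair $[\xi,\eta]$ at $(q,w)$ thus stands for the vector with components $(\xi^k,\ \eta^k-\Gamma^k_{ij}\xi^iw^j)$. Define vector fields on $P=TW$ by
$$X=\big[w,\,-\langle w,D_wn\rangle n\big],\qquad
Y=\big[n,\,-D_wn-\langle w,\kappa\rangle n\big],\qquad
Z=[0,\,-\kappa],$$
and put $F=X+\gamma\big(E-\tfrac12\Vert w\Vert^2\big)Z$. These fields are $C^1$, because $n$ is $C^2$ and the Christoffel symbols are $C^1$.

The curves $z=(x,\dot x)$ and $z_\eps=(x_\eps,u)$ both start at $(p,v_\Vert)$. By Lemma \ref{closed} and \eqref{energy}, they stay in the compact set
$$Q=\{(q,w)\in TW\ :\ q\in B,\ \Vert w\Vert\leq\Vert v\Vert\}.$$
Equation \eqref{closed_eq} says that $\dot z=F(z)$. Equation \eqref{u}, together with $\dot x_\eps=u+\nu n$, says that
$$\dot z_\eps=X(z_\eps)+\nu\,Y(z_\eps)+\nu^2Z(z_\eps).$$
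In particular $\dot z_\eps=O(1)$, and Lemma \ref{normal} gives
$$\dot z_\eps=F(z_\eps)+\dot a\,Y(z_\eps)+\dot b\,Z(z_\eps)+O(\mu_\eps).$$
By Lemma \ref{Gronwall},
\begin{equation}\label{estimate}
|z_\eps-z|=O(\mu_\eps)\qquad\text{on }[0,\tau_\eps).
\end{equation}

It remains to check the intervals of definition. Since $(x_\eps,\dot x_\eps)$ stays in $Q$, the solution $x_\eps$ continues past $\tau_\eps$. For small $\eps$, estimate \eqref{estimate} puts $x_\eps(\tau_\eps)$ in the interior of $B$, which forces $\tau_\eps=T$. So \eqref{estimate} holds on $[0,T]$, and $x_\eps\to x$ uniformly there. For negative times, replace $v$ by $-v$.

Finally, conservation of energy bounds the speeds of $x$ and $x_\eps$ by $\Vert v\Vert$ wherever they are defined. If $\rho$ is complete, each of these curves therefore has a limit at any finite endpoint of its interval, and for $x$ the limit lies in the closed set $M$. Position and velocity then remain in a compact set near that endpoint, so the solution continues. Hence all these curves are defined on $\R$.
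\end{proof}

\begin{proof}[Proof of Corollary \ref{Rate}]
The maps $(q,w)\mapsto q$ and $(q,w)\mapsto\Vert w\Vert^2$ are $C^1$. Hence \eqref{estimate} gives both $\operatorname{dist}(x_\eps,x)=O(\mu_\eps)$ and $\Vert u\Vert^2=\Vert\dot x\Vert^2+O(\mu_\eps)$. By \eqref{energy} and Lemma \ref{closed},
$$\tfrac12\nu^2+\eps^{-2}g(r)=E-\tfrac12\Vert u\Vert^2=\Ueff(x)+O(\mu_\eps).\eqno\qedhere$$
\end{proof}

\end{document}
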